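\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\def\R{\mathbb{R}}
\def\del{\partial}
\def\vareps{\varepsilon}
\def\fg{\mathfrak g}
\def\ft{\mathfrak t}
\def\fs{\mathfrak s}
\def\CF{\mathcal F}
\def\on{\operatorname}

\begin{document}

\title{Reeb Chords and Lagrangian Recurrence for Collective Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act on a contact or symplectic manifold, and consider the flow generated by an invariant function of the moment map. We show that a closed Legendrian or Lagrangian submanifold returns to meet itself, at a set of times with bounded gaps. This holds for every smooth submanifold when the function is convex, and for every function when the group is a torus and the submanifold is real analytic. We also bound the number of returns from below. Thus Arnold's chord conjecture and Lagrangian Poincar\'e recurrence hold for these flows. The ambient manifold need not be compact, fillable or tight.
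\end{abstract}

\maketitle

{\tiny\tableofcontents}

\section{Introduction}

Nadler and Zaslow~\cite{NZ} define morphisms between noncompact branes in a cotangent bundle by pushing their Legendrian boundaries apart with the Reeb flow. This rests on the fact that the flow separates a compact Legendrian from itself for all small positive times~\cite[\S5.2]{NZ}. It is natural to ask whether the separation can last forever. For smooth Legendrians, Arnold's chord conjecture~\cite{Arnold} predicts that it cannot. The analogous question for a closed Lagrangian and the iterates of a Hamiltonian diffeomorphism is known as Lagrangian Poincar\'e recurrence.

This paper answers both questions for flows generated by symmetry. Let $G$ be a compact connected Lie group with Lie algebra $\fg$. Suppose that $G$ acts on a manifold $Y$ preserving a contact form $\alpha$, with moment map $\mu:Y\to\fg^*$. We call $\alpha$ {\em collective} if $h\circ\mu=1$ for an invariant function $h:\fg^*\to\R$ which is positively homogeneous of degree one and smooth near $\mu(Y)$. Examples include the geodesic flows of normal homogeneous spaces and all translation invariant contact forms on the cosphere bundle of a torus. Whenever $\mu$ has no zeros, $\alpha/|\mu|$ is collective.

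\begin{thmA}
Let $\alpha$ be collective, and let $\Lambda\subset Y$ be a closed connected Legendrian submanifold. Assume one of the following.
\begin{enumerate}
\item[(a)] $h$ is convex.
\item[(b)] $G$ is a torus and $\mu|_\Lambda$ is real analytic.
\end{enumerate}
Then $\Lambda$ has infinitely many Reeb chords, and their set of lengths has bounded gaps. For some $c>0$ and all large $K$, there are at least $cK^{r+1}$ chords of length at most $K$.
\end{thmA}

The integer $r\geq 0$ is the rank of the frequency map constructed in Section~\ref{charts}. For a torus in case (a), it is the maximal rank of $\nabla h\circ\mu|_\Lambda$. No nondegeneracy of $h$ is assumed in either case.

\begin{thmB}
Let $G$ act on a symplectic manifold $M$ with equivariant moment map $\mu$. Let $\varphi^t$ be the flow of $h\circ\mu$, for a smooth invariant function $h:\fg^*\to\R$, and let $L\subset M$ be a closed connected Lagrangian submanifold. Assume that either (a) $h$ is convex or concave, or (b) $G$ is a torus and $\mu|_L$ is real analytic. Then the positive integers $k$ with $\varphi^k(L)\cap L\neq\emptyset$ form an infinite set with bounded gaps. For some $c>0$ and all large $K$,
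$$
\sum_{k=1}^K\#\left(\varphi^k(L)\cap L\right)\geq cK^{r+1}.
$$
\end{thmB}

In the last section, we prove a version of Theorem~A for the singular Legendrians which occur in~\cite{NZ}, when the base is a torus.

These results fall short of the chord conjecture itself, and they are much narrower in scope than the theorem of~\cite{NZ}. They concern special flows, not all contact forms on a given contact manifold. Even for a torus, they leave open the case of a nonconvex $h$ together with an arbitrary smooth submanifold.

\subsection{Earlier work}

The chord conjecture was proved by Mohnke~\cite{Mohnke} for boundaries of subcritical Weinstein domains, and by Hutchings--Taubes~\cite{HT} in dimension three. Further cases are due to Zhou~\cite{Zhou} for fillings with vanishing symplectic cohomology, to Bro\'ci\'c--Cant--Shelukhin~\cite{BCS} for conormal bundles, and to Guo--Zhou~\cite{GZ} for the cosphere bundle of the three-torus. See also Shelukhin~\cite{Shel} for its relation to orderability. These works use holomorphic curves or gauge theory, and allow any contact form. Theorem~A restricts the form instead. It only involves a neighborhood of $G\cdot\Lambda$, so it applies equally to a collective region of an overtwisted manifold.

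Lagrangian Poincar\'e recurrence was conjectured by Ginzburg and Viterbo. Ginzburg--G\"urel~\cite{GG} obtained it for pseudo-rotations of projective spaces, and Polterovich--Shelukhin~\cite{PS} obtained results in dimension two. It is false in general, by Bro\'ci\'c--Shelukhin~\cite{BS} and Schmitz~\cite{Schmitz}, so Theorem~B needs some hypothesis on the flow.

Our proof shares with~\cite{GG} the use of times at which the flow is close to the identity. Here this happens only along a submanifold, while the derivative grows in the transverse directions. We also use three classical ideas: the torus actions of Thimm and Guillemin--Sternberg~\cite{GS}, the persistence of nondegenerate critical manifolds as in Weinstein~\cite{Wein}, and the completeness of the rulings of a degenerate Gauss map as in Hartman--Nirenberg~\cite{HN}.

\subsection{Summary}

Write $N$ for $\Lambda$ or $L$. A collective flow moves each point $x\in N$ along a linear flow in a torus, with a frequency $g(x)$. If the frequencies fill an open set, some of them are rational and $N$ meets a closed orbit. The difficulty is that they may form a set of positive codimension containing no rational direction.

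We then pass to a generic fiber $F$ of $g$, which is a closed submanifold. By the pigeonhole principle, there are many times at which all of $F$ comes back close to its starting position. At such times, we express the returns near $F$ as critical points of a function. After rescaling the frequency variable by the time, this function is a small perturbation of one for which $F$ is a nondegenerate critical manifold. Hence it has a critical point.

The nondegeneracy is where the hypotheses enter. It follows directly from convexity. In the analytic case, it holds after we discard a subtorus which preserves $N$.

\section{Collective flows}

\subsection{Conventions}

We treat the contact and symplectic cases together, and write $M$ for the ambient manifold in both. We identify $\fg$ with $\fg^*$ by an invariant inner product. The vector field generated by $\xi\in\fg$ is denoted by $\xi_M$.

In the symplectic case, our convention is $d\langle\mu,\xi\rangle=\omega(\cdot,\xi_M)$. In the contact case, we have $\langle\mu,\xi\rangle=\alpha(\xi_M)$, and the same formula holds with $d\alpha$ in place of $\omega$. Set $H=h\circ\mu$, so that $H=1$ in the contact case. The Hamiltonian or Reeb flow is given by
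\begin{equation}\label{flow}
\varphi^t(x)=\exp\left(t\nabla h(\mu(x))\right)\cdot x.
\end{equation}
For the Reeb flow, this follows from $\langle\mu,\nabla h(\mu)\rangle=1$ and $\langle d\mu,\nabla h(\mu)\rangle=0$.

A {\em return} is a pair $(x,t)$ with $t>0$ and $x,\varphi^t(x)\in N$. In the contact case, returns are Reeb chords. In Theorem~B, replacing $h$ by $-h$ does not change the number of returns at any time, so we need not discuss concave functions.

\subsection{Frequency charts}

The following definition isolates what the proof uses.

\begin{dfn}
A {\em frequency chart} for $N$ consists of a torus $T$ acting on an open set $M_0\subset M$, a nonempty open subset $N_0\subset N\cap M_0$, and a smooth map $g:N_0\to\ft$. The action preserves $\omega$ or $\alpha$, and has an invariant moment map $m$. We require the following.
\begin{enumerate}
\item[(F1)] For $x\in N_0$, the set $N\cap Tx$ lies in $N_0$, and $g$ is constant on it. If $\exp(tg(x))x\in N$, then $\varphi^t(x)\in N$.
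\item[(F2)] On $N_0$ we have $\langle dm,g\rangle=dH$. In the contact case, we also have $\langle m,g\rangle=1$.
\item[(F3)] The level sets of $g$ are compact.
\item[(F4)] Let $r$ be the maximal rank of $dg$. Wherever $dg$ has rank $r$, the bilinear form $B(v,w)=\langle dm(v),dg(w)\rangle$ on $TN_0$ has the same kernel as $dg$.
\end{enumerate}
We call $r$ the {\em rank} of the chart.
\end{dfn}

Taking the exterior derivative of the first identity in (F2) shows that $B$ is symmetric. In particular, $\ker dg\subset\ker B$ at every point.

\section{Construction of frequency charts}\label{charts}

\subsection{The convex case}

\begin{prop}\label{convex}
If $h$ is convex, then $N$ has a frequency chart.
\end{prop}

\begin{proof}
Fix a closed Weyl chamber $\mathfrak c$. Let $\mu_+(x)$ be the point of $\mathfrak c$ conjugate to $\mu(x)$. The map $\mu_+$ is continuous.

The gradient $\nabla h$ sends $\mu_+(M)$ into $\mathfrak c$. Indeed, let $a$ be a positive root with reflection $s$, and let $I\in\mu_+(M)$. If $a(I)=0$, then $a(\nabla h(I))=0$ by equivariance. If $a(I)>0$, then convexity gives
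$$
0\leq\langle\nabla h(I)-\nabla h(sI),I-sI\rangle=4\,a(\nabla h(I))\,a(I)/|a|^2.
$$

Set $g=\nabla h\circ\mu_+$. Choose an open face $\sigma$ of $\mathfrak c$ of maximal dimension among those meeting $g(N)$. By maximality, $N_0=N\cap g^{-1}(\sigma)$ is open in $N$. The level sets of $g$ in $N_0$ are closed in $N$, which gives (F3).

We recall the torus action of~\cite{GS}. Let $G_\sigma$ be the centralizer of $\sigma$, and $T$ the identity component of its center. Let $\on{Star}(\sigma)$ be the union of the open faces whose closures contain $\sigma$. The set $U=G_\sigma\cdot\on{Star}(\sigma)$ is a slice for the adjoint action: $G\times_{G_\sigma}U$ maps diffeomorphically onto an open subset of $\fg$. For $\xi\in\ft$, the formula
$$
f_\xi(\on{Ad}_kI)=\langle I,\xi\rangle,\qquad k\in G,\ I\in U,
$$
defines a smooth invariant function on this subset, with gradient $\on{Ad}_k\xi$. By~\eqref{flow}, the functions $f_\xi\circ\mu$ generate an action of $T$ on $M_0=\mu^{-1}(G\cdot U)$, given by
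$$
z*(k\cdot y)=kz\cdot y,\qquad \mu(y)\in U.
$$
Its moment map $m$ is the orthogonal projection of $\mu_+$ to $\ft$. In the contact case, we perform the construction in the symplectization $(\R\times M,d(e^s\alpha))$. The Hamiltonians are then homogeneous and commute with $e^s$, so the action preserves $\alpha$.

For $x\in N_0$, the stabilizer of $\mu_+(x)$ lies in that of $g(x)$, which is $G_\sigma$. Hence $\mu_+(x)\in\on{Star}(\sigma)$ and $N_0\subset M_0$. The map $g$ is smooth on $N_0$, since $\langle g,\xi\rangle=f_\xi\circ\nabla h\circ\mu$ there. By~\eqref{flow},
$$
\varphi^t(x)=\exp(tg(x))*x,\qquad x\in N_0.
$$
Since the action preserves $\mu_+$, this gives (F1). Differentiating at $t=0$ gives (F2).

Finally, let $x,y\in N_0$ be close, and set $v=\mu_+(x)-\mu_+(y)$. Then $g(x)-g(y)=Av$, where $A$ is an average of Hessians of $h$. Thus $A$ is positive semidefinite, with a locally uniform bound $A\leq C$, and so $|Av|^2\leq C\langle Av,v\rangle$. Since $g$ takes values in $\ft$, this reads
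$$
|g(x)-g(y)|^2\leq C\langle m(x)-m(y),g(x)-g(y)\rangle.
$$
Letting $y$ tend to $x$, we obtain $|dg(w)|^2\leq C\,B(w,w)$ for all tangent vectors $w$. This gives (F4).
\end{proof}

\subsection{Rulings}

Now let $G$ be a torus. If $L$ is Lagrangian and $x\in L$, then
\begin{equation}\label{tangent}
\xi_M(x)\in T_xL\quad\Longleftrightarrow\quad\langle d\mu(T_xL),\xi\rangle=0.
\end{equation}
Let $\fs_x\subset\fg$ be the space of such $\xi$.

\begin{lem}\label{rulings}
Let $L$ be a Lagrangian submanifold which is closed as a subset of $M$. Let $\rho$ be the maximal rank of $\mu|_L$, and $U$ a connected component of the open set where the rank is $\rho$. Then for $x\in U$, the space $\fs_x$ is the Lie algebra of a subtorus independent of $x$. In particular, $\mu(U)$ is an open subset of an affine subspace of dimension $\rho$.
\end{lem}

\begin{proof}
Fix $x\in U$ and $\xi\in\fs_x$. We first show that $\exp(s\xi)x\in L$ for all $s\geq0$.

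A small neighborhood of $x$ in $L$ maps submersively onto a submanifold $\Sigma\subset\fg^*$ of dimension $\rho$. Choose a function $f$ which vanishes on $\Sigma$ near $\mu(x)$ and has gradient $\xi$ at $\mu(x)$. Let $\psi^s$ be the flow of $f\circ\mu$. It preserves $\mu$, and $\psi^s(x)=\exp(s\xi)x$.

Let $J$ be the set of $s\geq 0$ such that for every $s'\in[0,s]$, the map $\psi^{s'}$ takes some neighborhood of $x$ in $L$ into $L$. If $s\in J$, then $f\circ\mu$ vanishes on $L$ near $\psi^s(x)$. Its Hamiltonian vector field is therefore tangent to $L$ there, and so $J$ is open.

Suppose that $[0,s_0)\subset J$, and set $y=\psi^{s_0}(x)$. Then $y\in L$, and $T_yL=d\psi^{s_0}(T_xL)$ by continuity. Thus $\mu|_L$ has rank $\rho$ at $y$. By maximality, a neighborhood of $y$ in $L$ maps submersively onto a submanifold $\Sigma'$ of dimension $\rho$. This neighborhood contains $\psi^s(x)$ for some $s<s_0$, so $\Sigma'$ and $\Sigma$ have the same germ at $\mu(x)$. Hence $f\circ\mu$ vanishes on $L$ near $y$, and $s_0\in J$. We conclude that $J=[0,\infty)$.

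We have shown that $\exp(\fs_x)x\subset L$. Since $L$ is closed, it contains the orbit of $x$ under the closure of $\exp(\fs_x)$. By~\eqref{tangent}, the Lie algebra of this closure lies in $\fs_x$, so $\fs_x$ is the Lie algebra of a subtorus. It varies continuously with $x\in U$, and there are only countably many subtori. Hence it is constant.
\end{proof}

\subsection{The analytic case}

\begin{prop}\label{analytic}
If $G$ is a torus and $\mu|_N$ is real analytic, then $N$ has a frequency chart.
\end{prop}

\begin{proof}
In the symplectic case, set $\hat N=N$ and $\hat\mu=\mu$. In the contact case, let $\hat N=\R\times N$ be the corresponding Lagrangian in the symplectization, and set $\hat\mu=e^s\mu$.

By Lemma~\ref{rulings} and analytic continuation, $\hat\mu(\hat N)$ lies in an affine subspace $\Pi$ parallel to the annihilator of the Lie algebra $\ft_0$ of a subtorus $T_0$. Moreover, $\hat\mu:\hat N\to\Pi$ is a submersion on a dense open set. In the contact case $\Pi$ is linear, since $\hat\mu(\hat N)$ is a cone. By~\eqref{tangent}, $T_0$ preserves $N$.

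Choose a splitting $G=T_0\times T$, and let $m$ be the moment map of $T$. Restriction identifies $\Pi$ with $\ft^*$. Let $h_1$ be the function on $\ft^*$ corresponding to $h|_\Pi$. Set $M_0=M$, $N_0=N$ and $g=\nabla h_1\circ m$. Along $N$, this is the $\ft$-component of $\nabla h\circ\mu$. Properties (F1), (F2) and (F3) follow from~\eqref{flow}, the $T_0$-invariance of $N$, and its compactness.

Let $r_1$ be the maximal rank of the Hessian $\nabla^2h_1$ on $m(N)$. It is attained on an open subset of $N$, and hence at a point over which $\hat\mu$ is a submersion to $\Pi$. At this point, $dg=\nabla^2h_1\circ dm$ has rank $r_1$. In the contact case, this uses the fact that the radial direction lies in the kernel of the Hessian. Thus $r=r_1$.

Wherever $dg$ has rank $r$, its image is therefore the whole image of $\nabla^2h_1$. So $B(v,\cdot)=0$ if and only if $dm(v)$ annihilates this image. By symmetry of the Hessian, this means $dm(v)\in\ker\nabla^2h_1$, that is, $dg(v)=0$. This gives (F4).
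\end{proof}

\section{Existence of returns}

Throughout this section, we fix a frequency chart of rank $r$. Let $Z\subset\ft$ be the kernel of the exponential map.

\subsection{A closed fiber}

\begin{lem}\label{fiber}
There are a closed connected submanifold $F\subset N_0$, an open ball $D\subset\R^r$, and a relatively compact neighborhood $V\simeq F\times D$ of $F$ in $N_0$, with projection $a:V\to D$, satisfying the following.
\begin{enumerate}
\item We have $g=\gamma\circ a$ on $V$, where $\gamma:D\to\ft$ is smooth and $p\circ\gamma=\on{id}$ for a linear map $p:\ft\to\R^r$.
\item There is a smooth function $u:D\to\R$, equal to zero in the contact case, such that
$$
E(x,b)=\langle m(x),\gamma'(b)\rangle-du(b)\in(\R^r)^*
$$
vanishes exactly when $a(x)=b$.
\item When $a(x)=b$, the derivative of $E(\cdot,b)$ along the factor $D$ of $V$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
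Choose a linear map $p$ such that $p\circ g$ is a submersion at some point. By Sard's theorem, $p\circ g$ has a regular value in its image. Let $F$ be a component of the corresponding fiber.

Near $F$, the rank of $dg$ is both at least and at most $r$, so $\ker dg=\ker d(p\circ g)$. Thus $g$ is constant on $F$, and $F$ is compact by (F3). It follows that $F$ has a product neighborhood with projection $a=p\circ g$, and that $g$ factors through $a$. This proves (1).

By (F2), we have
$$
d\left(\langle m,g\rangle-H\right)=\langle m,dg\rangle=\langle m,\gamma'(a)\,da\rangle.
$$
Since $F$ is connected, $\langle m,g\rangle-H=u\circ a$ for some function $u$, and $E(x,a(x))=0$. In the contact case, $u=0$ by (F2).

At $b=a(x)$, the derivative of $E(\cdot,b)$ in the direction $v$ is the covector sending $da(w)$ to $B(v,w)$. By (F4), it vanishes exactly when $da(v)=0$. This proves (3).

Finally, we may write $E(x,b)=A(x,b)(a(x)-b)$ for a smooth matrix $A$, which is invertible when $a(x)=b$. Since $F$ is compact, $A$ is invertible everywhere after we shrink $D$. This completes (2).
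\end{proof}

When $r=0$, the ball $D$ is a point and $V=F$.

\subsection{Generating functions}

\begin{lem}\label{generating}
There are a ball $W\subset\ft$ around $0$ and a smooth function $S:V\times W\to\R$, with $S(\cdot,0)=0$, such that the following hold whenever $d_xS(x,\vareps)=0$.
\begin{enumerate}
\item $\del_\vareps S(x,\vareps)=m(x)$.
\item In the symplectic case, $\exp(-\vareps)x\in N$. In the contact case, the same holds if in addition $S(x,\vareps)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda$ be the canonical one-form of $T^*N$. Identify a neighborhood of $N$ with a neighborhood of the zero section in $(T^*N,-d\lambda)$ or in $(J^1N,dz-\lambda)$. For small $\vareps$, the translate by $\exp(\vareps)$ of a neighborhood of $\overline V$ in $N_0$ contains a section $j(\cdot,\vareps)$ over $V$. It depends smoothly on $\vareps$, and is the zero section for $\vareps=0$. Thus $j(x,\vareps)=\exp(\vareps)y(x,\vareps)$ with $y(x,\vareps)\in N_0$.

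In the symplectic case, the moment map equation and the invariance of $m$ give
$$
j^*\omega=\textstyle\sum_i d(m_i\circ j)\wedge d\vareps_i.
$$
Hence the one-form $j^*\lambda+\sum_i(m_i\circ j)\,d\vareps_i$ is closed. It restricts to zero on $V\times\{0\}$, so it equals $dS$ for a function with $S(\cdot,0)=0$. Then $j=d_xS$ and $\del_\vareps S=m\circ j$. If $d_xS=0$, then $j(x,\vareps)=x$, and both assertions follow.

In the contact case, each section is Legendrian, so it is the one-jet of a function $S(\cdot,\vareps)$. Computing $j^*\alpha$ in two ways gives $\del_\vareps S=m\circ j$. If $d_xS=0$, then $j(x,\vareps)$ is obtained from $x$ by the Reeb flow for time $S(x,\vareps)$. Since the Reeb flow preserves $m$, both assertions follow.
\end{proof}

In particular, $\del_\vareps S(x,0)=m(x)$ for all $x\in V$.

\subsection{Near resonances}

Fix a compact ball $D_0\subset D$, and let $\eta>0$ be less than half the length of every nonzero element of $Z$.

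\begin{prop}\label{return}
There are $\delta>0$ and $k_0$ with the following property. Suppose that $b_0\in D_0$, $n\in Z$ and an integer $k\geq k_0$ satisfy
\begin{equation}\label{resonance}
|k\gamma(b_0)-n|<\delta.
\end{equation}
Then there is a return $(x',t)$ with $x'\in N_0$ and $|tg(x')-n|<\eta$. In the symplectic case $t=k$, and in the contact case $|t-k|<1/2$.
\end{prop}

\begin{proof}
We introduce small parameters $e\in\ft$ and $\kappa,\tau\in\R$. In the symplectic case, we always set $\tau=0$. For $x\in V$ and small $w\in\R^r$, define $b=b_0+\kappa w$ and
$$
\vareps=e+\tau\gamma(b)+\int_0^1\gamma'(b_0+s\kappa w)\,w\,ds,
$$
$$
\Phi(x,w)=S(x,\vareps)-\int_0^1du(b_0+s\kappa w)\,w\,ds.
$$
These expressions are smooth in all variables, including at $\kappa=0$. The values of interest are $e=k\gamma(b_0)-n$ and $\kappa=1/k$, for which
$$
\vareps=(k+\tau)\gamma(b)-n.
$$

\medskip
(1) (Critical points give returns)
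Take these values of $e$ and $\kappa$, and let $(x,w)$ be a critical point of $\Phi$. Then $d_xS=0$. By Lemma~\ref{generating}(1),
$$
0=\del_w\Phi=(1+\kappa\tau)\langle m(x),\gamma'(b)\rangle-du(b)=(1+\kappa\tau)E(x,b).
$$
The last equality holds because either $\tau=0$ or $u=0$. By Lemma~\ref{fiber}(2), we have $a(x)=b$. Hence $\vareps=tg(x)-n$, where $t=k+\tau$.

In the contact case, suppose in addition that $\Phi(x,w)=0$, which means $S(x,\vareps)=0$. Then in either case $x'=\exp(-\vareps)x$ lies in $N$. By (F1), we have $x'\in N_0$ and $g(x')=g(x)$. Thus $\exp(tg(x'))x'=x\in N$, and $(x',t)$ is a return, again by (F1).

\medskip
(2) (Reduction to the fiber)
Write $x=(y,c)\in F\times D$. When $e$, $\kappa$ and $\tau$ all vanish, we have
$$
\Phi|_{w=0}=0,\qquad\del_w\Phi|_{w=0}=E(x,b_0).
$$
So the equations $\del_c\Phi=0$ and $\del_w\Phi=0$ hold at $(c,w)=(b_0,0)$, for every $y\in F$. Their Jacobian with respect to $(c,w)$ has the form
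$$
\begin{pmatrix}0&A^{T}\\ A&*\end{pmatrix},
$$
where $A=\del_cE$ is invertible by Lemma~\ref{fiber}(3).

We apply the implicit function theorem, using the compactness of $F\times D_0$. For all sufficiently small $(e,\kappa,\tau)$, these equations have a solution $(c,w)$ near $(b_0,0)$ which depends smoothly on $(y,b_0,e,\kappa,\tau)$. Let $\Psi(y)$ be the value of $\Phi$ at this solution. Every critical point of $\Psi:F\to\R$ gives a critical point of $\Phi$. Since $F$ is closed, $\Psi$ has a minimum. With step (1), this produces the return in the symplectic case.

\medskip
(3) (Adjusting the length)
In the contact case, we also need the minimum value to be zero. When $e$, $\kappa$ and $\tau$ vanish, we have $\Psi=0$ and
$$
\del_\tau\Psi=\del_\tau\Phi=\langle m(x),\gamma(b_0)\rangle=\langle m(x),g(x)\rangle=1.
$$
Fix a small $\tau_0\in(0,1/2)$. For all sufficiently small $e$ and $\kappa$, uniformly in $b_0$, the function $\Psi$ is then everywhere positive for $\tau=\tau_0$ and everywhere negative for $\tau=-\tau_0$. Its minimum value is continuous in $\tau$, so it vanishes for some $\tau$ in between. Step (1) produces the return.

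In both cases $tg(x')-n=\vareps$, which is less than $\eta$ in norm once $\delta$, $1/k_0$ and $\tau_0$ are small.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorems A and B]
By Propositions~\ref{convex} and~\ref{analytic}, there is a frequency chart. Fix $b_0\in D_0$. A translation of a torus is uniformly recurrent, so the positive integers $k$ for which~\eqref{resonance} has a solution $n$ form an infinite set with bounded gaps. Proposition~\ref{return} now gives the assertions about the set of return times.

For the count, we may assume that $K$ is an integer. Cover $\ft/Z$ by $C$ sets of diameter less than $\delta$. For any $b_0$, one of these sets contains at least $(K+1)/C$ of the points $j\gamma(b_0)$, $0\leq j\leq K$. Taking differences, we see that~\eqref{resonance} has a solution for at least $(K+1)/C-1$ integers $k\in[1,K]$. If $K$ is large, at least $K/4C$ of these satisfy $k\geq K/4C\geq k_0$.

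On the other hand, for a fixed pair $(k,n)$, inequality~\eqref{resonance} implies $|kb_0-p(n)|\leq\|p\|\delta$. So the set of $b_0\in D_0$ which satisfy it has volume at most $C'k^{-r}$. Integrating over $D_0$, we find that the number of pairs $(k,n)$, with $K/4C\leq k\leq K$, which satisfy~\eqref{resonance} for some $b_0$ is at least
$$
\frac{\on{vol}(D_0)\cdot K/4C}{C'(K/4C)^{-r}}=cK^{r+1}.
$$

Each such pair gives a return $(x',t)$ with $t<K+1$. Different pairs give different returns, since $k$ is the integer nearest to $t$, and $n$ is the element of $Z$ nearest to $tg(x')$. In the symplectic case, the returns at time $k$ are in bijection with $\varphi^k(L)\cap L$.
\end{proof}

\section{Singular Legendrians}

\subsection{Constructible sheaves on a torus}

The Legendrians in~\cite{NZ} are subanalytic and usually singular, so Theorem~A does not apply to them. Over a torus, and for strictly convex $h$, the involutivity theorem of Kashiwara--Schapira~\cite{KS} takes the place of Lemma~\ref{rulings}.

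Let $T$ be a torus, and let $\mu:T^*T\to\ft^*$ be the projection to the fiber. Let $h$ be a positive smooth function on $\ft^*\setminus\{0\}$ which is positively homogeneous of degree one. Assume that its Hessian is positive definite on the tangent spaces of its level sets. We identify the cosphere bundle with $\{h\circ\mu=1\}$, so that its Reeb flow is given by~\eqref{flow}.

\begin{thm}
Let $\CF$ be a bounded constructible complex on $T$ whose cohomology sheaves are not all locally constant. Let $SS(\CF)$ be its singular support, and let $\rho\geq1$ be the dimension of $\mu(SS(\CF))$. Then for some $c>0$ and all large $K$, the Legendrian $SS(\CF)\cap\{h\circ\mu=1\}$ has at least $cK^\rho$ Reeb chords of length at most $K$.
\end{thm}

\begin{proof}
We use three facts from~\cite{KS}. First, $SS(\CF)$ is a closed conic subanalytic isotropic set (Theorem~8.4.2). Second, it is not contained in the zero section (Proposition~5.4.5). Third, if a $C^2$ function vanishes on the intersection of $SS(\CF)$ with an open set, then this intersection is a union of Hamiltonian trajectories of the function (Proposition~6.5.2 and Theorem~6.5.4).

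Stratify the proper map $\mu|_{SS(\CF)}$ by connected $C^3$ strata, so that each stratum of the source submerses onto a stratum of the target~\cite{vdDM}. Choose a stratum $\Sigma\subset\mu(SS(\CF))\setminus\{0\}$ of dimension $\rho$. It is open in $\mu(SS(\CF))$. For $I\in\Sigma$, let $\fs_I\subset\ft$ be the annihilator of $T_I\Sigma$.

Apply the third fact to $f\circ\mu$, where $f$ vanishes on $\Sigma$ near $I$. We find that the nonempty closed set $SS(\CF)\cap\mu^{-1}(I)$ is invariant under $\exp(\fs_I)$, and hence under its closure $T_I$.

Let $P$ be a stratum of maximal dimension over $\Sigma$. It is open in $SS(\CF)$, so the orbits of $T_I$ through its points over $I$ are tangent to it. Since $P$ is isotropic and submerses onto $\Sigma$, the Lie algebra of $T_I$ lies in $\fs_I$. As in Lemma~\ref{rulings}, it follows that $\fs_I$ is the Lie algebra $\ft_0$ of a subtorus $T_0$ independent of $I$. Since $\mu(SS(\CF))$ is a cone, $\Sigma$ is an open subset of the annihilator of $\ft_0$.

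Now consider the map
$$
\R_+\times\left((\R_+\Sigma)\cap\{h=1\}\right)\to\ft/\ft_0,\qquad(t,I)\mapsto t\nabla h(I).
$$
It is a local diffeomorphism, by the assumption on the Hessian and the identities $\langle I,\nabla h(I)\rangle=1$ and $\nabla^2h(I)I=0$. The image of the region $t\leq K$ is the dilate by $K$ of a fixed set with nonempty interior. For large $K$, it therefore contains at least $cK^\rho$ points of the lattice of $T/T_0$. Each of these gives a different pair $(t,I)$ with $\exp(t\nabla h(I))\in T_0$. For such a pair, every point of $SS(\CF)$ over $I$ begins a chord of length $t$.
\end{proof}

\end{document}
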